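# Lusztig data of Young tableaux by branching: a short proof of Kwon's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved that, for a type $A$ quiver with a single sink, the Lusztig datum of a Young tableau is computed by the inverse skew RSK correspondence. We give a short proof. A weight count describes Lusztig data under restriction from $\mathfrak{gl}_{m+1}$ to $\mathfrak{gl}_m$. Applied to a tableau with one extra row on top, it shows that Schensted insertion of a row is a Lusztig transition map. Using this map once for each column of the RSK matrix gives the theorem.

## 1. The theorem

### Lusztig data

Let $\mathcal R_m$ be the set of reduced words for the longest element of $\mathfrak S_m$. A word $\mathbf i=(i_1,\dots,i_N)\in\mathcal R_m$ lists the positive roots of $\mathfrak{gl}_m$ as $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Its PBW basis identifies the crystal $B(\infty)$ with $\mathcal B_{\mathbf i}=\mathbb Z_{\ge0}^N$, where $(c_k)$ has weight $-\sum c_k\beta_k$. We write $(i,j)$ for the root $\epsilon_i-\epsilon_j$, and $c_{ij}$ for the coordinate at that root.

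For $x\in B(\lambda)$, the *Lusztig datum* $L_{\mathbf i}(x)\in\mathcal B_{\mathbf i}$ is the image of $x\otimes t_{-\lambda}$ under Kashiwara's embedding $B(\lambda)\otimes T_{-\lambda}\hookrightarrow B(\infty)$.

The word $\mathbf i$ is *adapted* to a Dynkin quiver $\Omega$ if each $i_k$ is a sink after the arrows at $i_1,\dots,i_{k-1}$ have been reversed in turn. Equivalently, for each arrow $a\to b$, the letters $a$ and $b$ alternate in $\mathbf i$, starting with $b$. All words adapted to $\Omega$ give the same coordinates $c_{ij}$ [L90], and the resulting crystal is denoted $\mathcal B_\Omega$.

Fix $1\le r<n$, and let $\Omega$ be the quiver with single sink $r$:
$$1\to\cdots\to r\leftarrow\cdots\leftarrow n-1 .$$

### Kwon's map

All tableaux are semistandard, on an alphabet $[m]=\{1<\dots<m\}$ or $[\bar m]=\{\bar m<\dots<\bar1\}$. We identify a tableau with its row word, read from left to right and from bottom to top. For a skew tableau $X$, let $X^{\nwarrow}$ be the Knuth equivalent tableau of partition shape.

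Let $S$ be a tableau of shape $\lambda$ on $[n]$. Let $a_{ij}$ be the number of letters $j$ in row $i$, and let $S_{\le r}$ be the subtableau of entries at most $r$. Choose $d\ge\lambda_1$, and place the first $r$ rows of $S$ in an $r\times d$ rectangle.

- Let $Q$ be the skew tableau formed by the entries greater than $r$ in these rows.
- Let $P$ be the skew tableau on $[\bar r]$ filling the complement of $S_{\le r}$ in the rectangle. A column of $P$ contains $\bar i$ exactly when the same column of $S_{\le r}$ does not contain $i$.

Apply the inverse skew RSK correspondence of Sagan and Stanley [SS], in the rotated form of [K, §3.1], to $(P,Q)$. This gives a tableau $T$ on $[\bar r]$ in the lower right corner of the rectangle, and a nonnegative integer matrix $(M_{ij})_{i\le r<j}$. Put
$$u_j=\bar r^{\,M_{rj}}\cdots\bar 1^{\,M_{1j}}\qquad(r<j\le n).$$
The pair $(T,M)$ is defined by the following property. Insert the letters of $u_nu_{n-1}\cdots u_{r+1}$ into $T$ in order, using column insertion rotated by $180^\circ$. Then the result is $P$, and $u_j$ creates exactly the boxes in which $Q$ has entry $j$.

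Define $\mathbf c(S)\in\mathcal B_\Omega$ by
$$
c_{ij}(S)=\begin{cases}
\text{the number of letters $\bar i$ in row $r+1-j$ of }T^{\nwarrow}, & i<j\le r,\\
M_{ij}, & i\le r<j,\\
a_{ij}, & r<i<j.
\end{cases}\tag{1}
$$

**Theorem** (Kwon [K, Theorem 5.4]). *For every partition $\lambda$ with at most $n$ parts and every $S\in SST_{[n]}(\lambda)$, the Lusztig datum of $S$ for any word adapted to $\Omega$ is $\mathbf c(S)$. Hence*
$$SST_{[n]}(\lambda)\otimes T_{-\lambda}\longrightarrow\mathcal B_\Omega,\qquad S\otimes t_{-\lambda}\longmapsto\mathbf c(S),$$
*is an embedding of crystals.*

Kwon states this for $1<r<n-1$ and treats the two equioriented quivers separately. The proof below covers all $r$.

### Previous work

Kwon's proof, the only proof of the full theorem that I know of, has three stages.

1. It derives formulas for all Kashiwara operators on $\mathcal B_\Omega$, and on its two equioriented analogues, from Reineke's theorem on quiver representations [R, Theorem 7.1].
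2. It uses these formulas to decompose $\mathcal B_\Omega$ as a tensor product of three crystals [K, Theorem 4.2].
3. It imports from [K09, Propositions 4.5 and 4.6] the result that inverse skew RSK gives a $\mathfrak{gl}_n$-crystal embedding into the crystal of a generalized Verma module.

The bracketing rules of Salisbury, Schultze and Tingley [SST] can replace Reineke's theorem in the first stage, but the other two stages remain. The analogues in types $B$, $C$ and $D$ [K16, JK] also use a parabolic decomposition.

The equioriented case is well known; see Berenstein and Zelevinsky [BZ], Claxton and Tingley [CT], and recently Han [H]. Jang and Scrimshaw [JS] relate RSK to Lusztig data for rectangular shapes. Berenstein, Fomin and Zelevinsky [BFZ] give closed formulas for transition maps, a description quite different from (1).

### What is new

The contribution is a proof that needs none of the three stages. It uses no explicit description of the crystal $\mathcal B_\Omega$, no tensor decomposition of it, and no crystal structure on matrices. It never examines how $\tilde f_r$ interacts with RSK. It consists of two short lemmas and an induction, and it proves the equioriented case along the way. It also shows that Kwon's algorithm is a sequence of Lusztig's braid moves, grouped into one block for each column of $M$.

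Two underlying ideas are known. Compatibility of Lusztig data with Levi subalgebras is familiar from the theory of MV polytopes (compare [Kam]). Piecewise-linear forms of RSK related to canonical bases and matrix factorizations appear in work of Berenstein and Kirillov [BK] and of Noumi and Yamada [NY], and Lemma 3 is in that spirit. No result of those papers is used.

## 2. Standard facts

Apart from the definitions above, we use the following textbook facts.

**(A) Kashiwara's embedding** [Ka, Theorem 5]. For each dominant weight $\lambda$, the crystal embedding $B(\lambda)\otimes T_{-\lambda}\hookrightarrow B(\infty)$ commutes with all $\tilde e_i$. Both crystals are generated from their highest elements by the $\tilde f_i$. Thus, if $x=\tilde f_{k_1}\cdots\tilde f_{k_l}x_0$ with $x_0$ highest, then
$$L_{\mathbf i}(x)=\tilde f_{k_1}\cdots\tilde f_{k_l}(0,\dots,0).$$
We also apply $L_{\mathbf i}$ to disjoint unions of crystals $B(\lambda)$, one component at a time. By this formula, it is unchanged by any map that commutes with all $\tilde e_i$ and $\tilde f_i$.

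**(B) Braid moves** [L90, Sa]; see also [SST, §2.3]. On $\mathcal B_{\mathbf i}$, the operator $\tilde f_{i_1}$ adds $1$ to the first coordinate. A braid move on $\mathbf i$ changes only the coordinates in the positions moved, by
$$(a,b)\mapsto(b,a)\qquad\text{or}\qquad(a,b,c)\mapsto(b+c-p,\ p,\ a+b-p),\quad p=\min(a,c).$$
We need only that this rule is local and does not depend on the letters or the rank. Write $\mathbf j^{+t}$ for the word $\mathbf j$ with $t$ added to each letter. Any two words in $\mathcal R_m$ are connected by braid moves, so we obtain two consequences.

- *Locality.* Let $\mathbf j,\mathbf k\in\mathcal R_m$. If a consecutive subword $\mathbf j^{+t}$ of a word in $\mathcal R_n$ is replaced by $\mathbf k^{+t}$, the coordinates in those positions change by the transition map $\mathcal B_{\mathbf j}\cong B(\infty)\cong\mathcal B_{\mathbf k}$. The other coordinates do not change.
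- *Symmetry.* Replacing each letter $i$ of a word in $\mathcal R_m$ by $m-i$ turns the operator $\tilde f_i$ on $\mathbb Z_{\ge0}^N$ into $\tilde f_{m-i}$.

**(C) Crystals of tableaux** [KN; BS, Chapters 3 and 8]. The alphabets are crystals, with $\operatorname{wt}(i)=\epsilon_i=-\operatorname{wt}(\bar i)$, $\tilde f_i(i)=i+1$ and $\tilde f_i(\overline{i+1})=\bar i$. A word $x_1\cdots x_l$ is the element $x_l\otimes\cdots\otimes x_1$ in Kashiwara's convention. The tableaux of shape $\nu$ form $B(\nu)$ on $[m]$, and $B(-\nu_m,\dots,-\nu_1)$ on $[\bar m]$. Sending a word to its Knuth equivalent tableau commutes with all $\tilde e_i$ and $\tilde f_i$.

**(D) Insertion** [F, Chapter 2 and Appendix A]. The row and column words of a skew tableau are Knuth equivalent. Row insertion of a word $u$ into a tableau $U$ gives the tableau $U\cdot u$ equivalent to $Uu$. If the shape of $X$ is a partition $\nu$ rotated by $180^\circ$, then $X^{\nwarrow}$ has shape $\nu$, and rotated column insertion of $x$ into $X$ gives a tableau equivalent to $Xx$.

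Fact (D) restates the definition of $(T,M)$ in terms of row insertion. Put
$$U_n=T^{\nwarrow},\qquad U_{k-1}=U_k\cdot u_k\quad(r<k\le n).$$
These are the rectifications of the intermediate tableaux in §1. Hence $U_r=P^{\nwarrow}$, and
$$\text{inserting $u_k$ into $U_k$ adds $a_{ik}$ boxes to row $r+1-i$}\qquad(1\le i\le r).\tag{2}$$
We use nothing else about skew RSK.

### Three reduced words

Put $\mathbf d_k=(k,k-1,\dots,1)$, with $\mathbf d_0$ empty. To find the roots of a word, start from the list $1,2,\dots,n$ and let each letter $i$ swap the entries in positions $i$ and $i+1$. The root is the pair swapped. The word $\mathbf d_k$ moves the entry in position $k+1$ to the front, which gives the following.

**(W1)** If $\mathbf j\in\mathcal R_m$, then $\mathbf j\,\mathbf d_m\in\mathcal R_{m+1}$. Its last $m$ roots are $(1,m+1),\dots,(m,m+1)$.

**(W2)** Define $\mathbf v_m\in\mathcal R_m$ by $\mathbf v_1=\varnothing$ and $\mathbf v_{m+1}=\mathbf d_m\mathbf v_m^{+1}$, so that
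$$\mathbf v_m=(m-1,\dots,1)(m-1,\dots,2)\cdots(m-1).$$
The roots of $\mathbf v_{m+1}$ are $(m,m+1),\dots,(1,m+1)$, followed by those of $\mathbf v_m$.

**(W3)** The word $\mathbf w=\mathbf d_r\mathbf d_{r+1}\cdots\mathbf d_{n-1}\mathbf v_r^{+(n-r)}$ lies in $\mathcal R_n$. Its block $\mathbf d_{k-1}$ has roots
$$(r,k),\dots,(1,k),\ (r+1,k),\dots,(k-1,k),$$
and its last block has the roots of $\mathbf v_r$.

In $\mathbf w$ the letters $a$ and $a+1$ alternate, starting with $a+1$ if $a<r$ and with $a$ if $a\ge r$. So $\mathbf w$ is adapted to $\Omega$. As extreme cases, $\mathbf d_1\cdots\mathbf d_{m-1}$ is adapted to $1\leftarrow\cdots\leftarrow m-1$, and $\mathbf v_m$ to $1\to\cdots\to m-1$.

## 3. The proof

### Branching

**Lemma 1.** *Let $x$ lie in the $\mathfrak{gl}_{m+1}$-crystal $B(\lambda)$. Let $x'$ be the same element regarded in its $\mathfrak{gl}_m$-component, and let $\mu$ be the highest weight of that component. For every $\mathbf j\in\mathcal R_m$,*
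$$L_{\mathbf j\mathbf d_m}(x)=\bigl(L_{\mathbf j}(x'),\ \lambda_1-\mu_1,\dots,\lambda_m-\mu_m\bigr).$$

*Proof.* Write elements of $\mathcal B_{\mathbf j\mathbf d_m}$ as $(\mathbf y,\mathbf z)$, with $\mathbf y\in\mathcal B_{\mathbf j}$ and $\mathbf z\in\mathbb Z_{\ge0}^m$. Then
$$\tilde f_i(\mathbf y,\mathbf z)=(\tilde f_i\mathbf y,\mathbf z)\qquad(i<m).\tag{3}$$
Indeed, by (B), both sides are computed by changing $\mathbf j$ to a word that starts with $i$, adding $1$ to the first coordinate, and changing back.

By (3) and (A), it suffices to treat the case where $x'$ is highest. Let $L_{\mathbf j\mathbf d_m}(x)=(\mathbf y,\mathbf z)$. If $\mathbf y$ were nonzero, it would lie in the image of some $\tilde f_i$ with $i<m$. Then (3) and (A) would give $\tilde e_ix\ne0$, a contradiction. So $\mathbf y=(0,\dots,0)=L_{\mathbf j}(x')$. Taking weights and using (W1),
$$\lambda-\operatorname{wt}(x)=\sum_{i=1}^m z_i(\epsilon_i-\epsilon_{m+1}).$$
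The coefficient of $\epsilon_i$ gives $z_i=\lambda_i-\mu_i$. ∎

**Corollary 2.**

(a) *Put $\mathbf a_k=(a_{1k},\dots,a_{k-1,k})$. For every $\mathbf j\in\mathcal R_r$,*
$$L_{\mathbf j\mathbf d_r\cdots\mathbf d_{n-1}}(S)=\bigl(L_{\mathbf j}(S_{\le r}),\ \mathbf a_{r+1},\dots,\mathbf a_n\bigr).$$

(b) *For a tableau $U$ on $[\bar m]$, the coordinate of $L_{\mathbf v_m}(U)$ at the root $(i,j)$ is the number of letters $\bar i$ in row $m+1-j$.*

*Proof.* (a) The operators of $\mathfrak{gl}_{n-1}$ ignore the letter $n$. So Lemma 1 applies to $x=S$, with $x'=S_{\le n-1}$ and $\lambda_i-\mu_i=a_{in}$. Iterate.

(b) Take $r=1$ in (a). For a tableau on $[m]$ and the quiver $1\leftarrow\cdots\leftarrow m-1$, it says that the coordinate at $(p,q)$ counts the letters $q$ in row $p$. Now apply the symmetry in (B). It reverses the quiver and sends the root $(p,q)$ to $(m+1-q,\,m+1-p)$. On tableaux it is the order-preserving relabelling $q\mapsto\overline{m+1-q}$, which also turns $\tilde f_i$ into $\tilde f_{m-i}$. ∎

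### Inserting a row is a transition map

From now on, write $\mathbf v=\mathbf v_r$ and $L=L_{\mathbf v}$.

**Lemma 3.** *Let $U$ be a tableau of shape $\eta$ on $[\bar r]$. Let $u=\bar r^{\,b_r}\cdots\bar1^{\,b_1}$, and let $\nu$ be the shape of $U\cdot u$. The transition map from $\mathbf v\,\mathbf d_r$ to $\mathbf d_r\mathbf v^{+1}$ sends*
$$\bigl(L(U\cdot u),\ \nu_r-\eta_r,\dots,\nu_1-\eta_1\bigr)\quad\text{to}\quad\bigl(b_r,\dots,b_1,\ L(U)\bigr).$$

*Proof.* Put a new first row on top of $U$, consisting of $\eta_1$ letters $\overline{r+1}$ followed by $u$. Since $\overline{r+1}$ is the smallest letter, this gives a tableau $Z$ on $[\overline{r+1}]$. We show that both tuples are Lusztig data of $Z$.

By Corollary 2(b) and (W2), the datum of $Z$ for $\mathbf d_r\mathbf v^{+1}=\mathbf v_{r+1}$ is the second tuple.

By (C), the highest weight of the $\mathfrak{gl}_{r+1}$-crystal containing $Z$ begins with $(-\eta_r,\dots,-\eta_1)$. The operators of $\mathfrak{gl}_r$ ignore $\overline{r+1}$, and deleting this letter from the word of $Z$ leaves $Uu$. So, as an element of a $\mathfrak{gl}_r$-crystal, $Z$ corresponds to $U\cdot u\in B(-\nu_r,\dots,-\nu_1)$. By Lemma 1, the datum of $Z$ for $\mathbf v\,\mathbf d_r$ is the first tuple. ∎

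### Proof of the theorem

First we note that
$$L(S_{\le r})=L(U_r).\tag{4}$$
For $i<r$, the operator $\tilde f_i$ is nonzero on a column $C\subseteq[r]$ exactly when $i\in C$ and $i+1\notin C$, and then it replaces $i$ by $i+1$. Under exactly the same condition it is nonzero on the complementary column $\{\bar k:k\in[r]\setminus C\}$, where it replaces $\overline{i+1}$ by $\bar i$. Thus complementation commutes with the crystal operators on columns, and hence on tensor products of $d$ columns. It takes the column word of $S_{\le r}$ to that of $P$. Since $U_r=P^{\nwarrow}$, facts (A), (C) and (D) give (4).

We now move the block $\mathbf v$ from the left end of the reduced word to the right end. For $r\le k\le n$, put
$$\mathbf w_k=\mathbf d_r\cdots\mathbf d_{k-1}\ \mathbf v^{+(k-r)}\ \mathbf d_k\cdots\mathbf d_{n-1}.$$
For $k>r$, put
$$\mathbf z_k=(a_{r+1,k},\dots,a_{k-1,k}),\qquad \mathbf c_k=(M_{rk},\dots,M_{1k},\ \mathbf z_k).$$
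We claim that $\mathbf w_k\in\mathcal R_n$ and
$$L_{\mathbf w_k}(S)=\bigl(\mathbf c_{r+1},\dots,\mathbf c_k,\ L(U_k),\ \mathbf a_{k+1},\dots,\mathbf a_n\bigr).\tag{5}$$

For $k=r$, this follows from (W1), Corollary 2(a) and (4).

Assume the claim for $k-1$, and put $t=k-1-r$, so that $\mathbf d_{k-1}=\mathbf d_r^{+t}\mathbf d_t$. Transform the subword $\mathbf v^{+t}\mathbf d_{k-1}$ of $\mathbf w_{k-1}$, and its coordinates, in two steps:
$$
\begin{array}{l|l}
\text{subword}&\text{coordinates}\\ \hline
(\mathbf v\,\mathbf d_r)^{+t}\ \mathbf d_t & L(U_{k-1}),\ \ a_{1k},\dots,a_{rk},\ \ \mathbf z_k\\[2pt]
(\mathbf d_r\mathbf v^{+1})^{+t}\ \mathbf d_t & M_{rk},\dots,M_{1k},\ \ L(U_k),\ \ \mathbf z_k\\[2pt]
\mathbf d_r^{+t}\,\mathbf d_t\ \mathbf v^{+(t+1)} & M_{rk},\dots,M_{1k},\ \ \mathbf z_k,\ \ L(U_k)
\end{array}
$$
The first step is Lemma 3 for $U=U_k$ and $u=u_k$, together with (2) and locality. The second step consists of commutations, since the letters of $\mathbf d_t$ are at most $t$ and those of $\mathbf v^{+(t+1)}$ are at least $t+2$. The last subword is $\mathbf d_{k-1}\mathbf v^{+(k-r)}$, so the claim holds for $k$.

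For $k=n$, the word $\mathbf w_n=\mathbf w$ is adapted to $\Omega$, and (5) reads
$$L_{\mathbf w}(S)=\bigl(\mathbf c_{r+1},\dots,\mathbf c_n,\ L(T^{\nwarrow})\bigr).$$
By (W3) and Corollary 2(b), these are exactly the coordinates (1). Hence $S\otimes t_{-\lambda}\mapsto\mathbf c(S)$ is Kashiwara's embedding, written in the coordinates of $\mathcal B_\Omega$. In particular, it is an embedding of crystals and does not depend on $d$. ∎

## 4. An example

Take Kwon's example [K, Example 5.6], with $n=6$, $r=3$ and rows listed from the top:
$$S=111223\,/\,23356\,/\,444\,/\,556\,/\,66 .$$
Here $u_4=\bar2\bar1\bar1$ and $u_5=u_6=\bar3$. The stages of (5) are as follows, with one digit for each coordinate and $L(U_k)$ in brackets.
$$
\begin{array}{c|l|l}
k&U_k&L_{\mathbf w_k}(S)\\ \hline
3&\bar3\bar3\bar3\bar2\bar1\bar1\,/\,\bar2\bar2\bar1&[121]\ \ 003\ \ 0102\ \ 01012\\
4&\bar3\bar3\bar3\,/\,\bar2\bar2\bar1&012\ \ [001]\ \ 0102\ \ 01012\\
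5&\bar3\bar3\bar1\,/\,\bar2\bar2&012\ \ 1002\ \ [010]\ \ 01012\\
6&\bar3\bar2\bar1\,/\,\bar2&012\ \ 1002\ \ 10012\ \ [110]
\end{array}
$$
Read with (W3), the last line is the datum $\mathbf c(S)$ found in [K].

## References

- [BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Parametrizations of canonical bases and totally positive matrices*, Adv. Math. 122 (1996), 49–149.
- [BK] A. Berenstein, A. N. Kirillov, *The Robinson–Schensted–Knuth bijection, quantum matrices, and piece-wise linear combinatorics*, Proceedings of FPSAC 2001.
- [BZ] A. Berenstein, A. Zelevinsky, *Canonical bases for the quantum group of type $A_r$ and piecewise-linear combinatorics*, Duke Math. J. 82 (1996), 473–502.
- [BS] D. Bump, A. Schilling, *Crystal Bases: Representations and Combinatorics*, World Scientific, 2017.
- [CT] J. Claxton, P. Tingley, *Young tableaux, multisegments, and PBW bases*, Sém. Lothar. Combin. 73 (2015), B73c.
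- [F] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.
- [H] S. Han, *Young tableau descriptions for the polyhedral realizations of crystal bases in type $A_n$*, arXiv:2605.08602.
- [JK] I.-S. Jang, J.-H. Kwon, *Lusztig data of Kashiwara–Nakashima tableaux in type D*, arXiv:2001.11191.
- [JS] I.-S. Jang, T. Scrimshaw, *Special Kirillov–Reshetikhin crystals*, arXiv:2608.27949.
- [Kam] J. Kamnitzer, *The crystal structure on the set of Mirković–Vilonen polytopes*, arXiv:math/0505398.
- [Ka] M. Kashiwara, *On crystal bases of the $q$-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991), 465–516.
- [KN] M. Kashiwara, T. Nakashima, *Crystal graphs for representations of the $q$-analogue of classical Lie algebras*, J. Algebra 165 (1994), 295–345.
- [K] J.-H. Kwon, *A crystal embedding into Lusztig data of type A*, arXiv:1606.06804.
- [K09] J.-H. Kwon, *Demazure crystals of generalized Verma modules and a flagged RSK correspondence*, J. Algebra 322 (2009), 2150–2179.
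- [K16] J.-H. Kwon, *Lusztig data of Kashiwara–Nakashima tableaux in types B and C*, arXiv:1610.02640.
- [L90] G. Lusztig, *Canonical bases arising from quantized enveloping algebras*, J. Amer. Math. Soc. 3 (1990), 447–498.
- [NY] M. Noumi, Y. Yamada, *Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions*, arXiv:math-ph/0203030.
- [R] M. Reineke, *On the coloured graph structure of Lusztig's canonical basis*, Math. Ann. 307 (1997), 705–723.
- [SS] B. Sagan, R. Stanley, *Robinson–Schensted algorithms for skew tableaux*, J. Combin. Theory Ser. A 55 (1990), 161–193.
- [Sa] Y. Saito, *PBW basis of quantized universal enveloping algebras*, Publ. Res. Inst. Math. Sci. 30 (1994), 209–232.
- [SST] B. Salisbury, A. Schultze, P. Tingley, *Combinatorial descriptions of the crystal structure on certain PBW bases*, arXiv:1606.01978.
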